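\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\EE{\mathbb E}\def\PP{\mathbb P}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cP{\mathcal P}\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cZ{\mathcal Z}
\def\sH{\mathsf H}\def\sG{\mathsf G}\def\sD{\mathsf D}\def\sM{\mathsf M}
\def\bv{\mathbf v}\def\bk{\mathbf k}\def\bg{\mathbf g}\def\bt{\mathbf t}
\def\bd{\mathbf d}\def\bo{\mathbf o}\def\bn{\mathbf n}\def\bJ{\mathbf J}
\def\fm{\mathfrak m}\def\one{\mathbf 1}
\def\e{\mathrm e}\def\ii{\mathrm i}\def\dd{\mathrm d}
\def\HS{\mathrm{HS}}\def\per{\mathrm{per}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
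\def\Op{\operatorname{Op}}\def\Tr{\operatorname{Tr}}
\def\supp{\operatorname{supp}}
\def\la{\langle}\def\ra{\rangle}

\title[The damping threshold for the linear Boltzmann limit]{The damping threshold for the linear Boltzmann limit of the quantum Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The transport law of a dilute quantum Lorentz gas is sensitive to the arrangement of the scatterers. Griffin showed that damping the off-diagonal part of the density matrix removes this sensitivity, if the coupling is small and the damping is switched off only after the low-density limit. We determine exactly how much damping is needed. The linear Boltzmann equation holds whenever the damping rate tends to zero more slowly than the collision rate. This is true in all dimensions $d\geq2$, for every uniformly discrete configuration of density one, for scatterers of any strength, and in Hilbert--Schmidt norm. If the damping rate is at most a constant multiple of the collision rate, then the linear Boltzmann equation fails, even weakly, for every lattice and every nonzero single-site potential. This includes the undamped periodic gas.
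\end{abstract}

\maketitle

\section{Introduction}

In the quantum Lorentz gas one particle moves among fixed short-range potentials centred at the points of a set $\cP\subset\RR^d$. When the potentials are small compared with their spacing, one hopes to describe the motion by a linear Boltzmann equation whose kernel is the cross section of one scatterer. Such a description ignores interference between different scatterers, and so its validity depends on $\cP$.

For classical particles the Boltzmann equation holds when $\cP$ is a Poisson process \cite{Gal,Sp78,BBS}, and it fails when $\cP$ is a lattice \cite{Golse,MS}. For quantum particles and independent random scatterers it was derived by Eng and Erd\H os \cite{EE}; see also \cite{Mik}, and \cite{Sp77,EY} for weak coupling. For lattices, Griffin and Marklof computed the limit to second order in the coupling \cite{GM1}. They then derived a different transport process from an unproved hypothesis of Berry--Tabor type \cite{GM2}. The periodic problem at weak coupling is studied in \cite{GS}.

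Castella \cite{Ca1,Ca2} found that on a torus the Boltzmann equation is restored by damping the off-diagonal entries of the density matrix in momentum representation. Our starting point is Griffin's extension of this result to $\RR^d$ and to general configurations \cite[Theorem 1]{Gr}. In microscopic units his model has collision rate of order $r^d$ and damping rate $\alpha^d$. He obtains the linear Boltzmann equation as a weak limit by letting first $r\to0$ and then $\alpha\to0$. He assumes that $d\geq3$, that the coupling has compact macroscopic support, and that $\cP$ equidistributes at a polynomial rate. The proof also needs the coupling to be small in terms of $\alpha$, the time and the data \cite[Theorems 2--4]{Gr}. We allow $d=2$, remove the other three restrictions, and let $r$ and $\alpha$ tend to zero together. The only condition is $\alpha/r\to\infty$, and we prove that it cannot be weakened.

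Unlike \cite{Ca1,Gr}, we do not sum a Duhamel series. We use a perturbed test function in the manner of \cite{Kurtz}, built from the exact unitary dynamics over one damping time. There are three main steps. (i) A wave leaving a typical scatterer is hardly affected by the others during that time. We show this by splitting the multiple scattering operator into a part of small norm and a part of small rank, a device familiar from random matrix theory. (ii) The damping does not preserve positivity, so there is no maximum principle. In its place we use Maz'ya's dyadic truncation \cite{Maz} for a noncommutative Dirichlet form \cite{DL}. (iii) Fluctuations in the density of $\cP$ are removed by velocity averaging \cite{GLPS}, as in \cite{DG}.

Let $d\geq2$. We use the model of \cite{Gr}, with Planck's constant equal to the scatterer radius $r$. The Hamiltonian is
\begin{equation}
H_r=-\frac{r^2}{8\pi^2}\Delta+\sum_{q\in\cP}\lambda(r^{d-1}q)\,W(r^{-1}(x-q)),
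\end{equation}
where $W\in\cS(\RR^d)$ is real and $\lambda:\RR^d\to\RR$ is bounded and continuous. In particular $\lambda$ may be constant. We assume that distinct points of $\cP$ are at distance at least $b_\cP>0$, and that
\begin{equation}\label{density}
\lim_{\delta\to0}\delta^d\sum_{q\in\cP}h(\delta q)=\int_{\RR^d}h(x)\,\dd x\qquad(h\in C_c^\infty(\RR^d)).
\end{equation}
In momentum representation the damped von Neumann equation is
\begin{equation}\label{damped}
\partial_t\widehat\rho_t(y,y')=-\frac{2\pi\ii}{r}[\widehat H_r,\widehat\rho_t](y,y')
-\frac{\alpha^d}{r}\big(1-\Gamma(\alpha r^{1-d}(y-y'))\big)\widehat\rho_t(y,y').
\end{equation}
Here $\Gamma:\RR^d\to[0,1]$ is measurable, equals one near the origin and vanishes outside the unit ball. With $\e(u)=\e^{2\pi\ii u}$, a phase space density $a$ is quantised by
\begin{equation}
\Op_r(a)\psi(x)=r^{d^2/2}\int_{\RR^{2d}}a(\tfrac12r^{d-1}(x+x'),ry)\,\e((x-x')\cdot y)\,\psi(x')\,\dd x'\dd y .
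\end{equation}
The map $\Op_r$ is unitary from $L^2(\RR^{2d})$ onto the Hilbert--Schmidt operators.

For $\mu\in\RR$ and $\frac12|p|^2=\frac12|k|^2=E>0$, let $T_\mu(p,k)$ be the momentum kernel of
\[
\mu W+\mu^2W\big(E+\ii0+\tfrac1{8\pi^2}\Delta-\mu W\big)^{-1}W .
\]
Define the collision kernel and collision operator by
\begin{equation}
\begin{split}
\Sigma_\mu(p,k)&=8\pi^2|T_\mu(p,k)|^2\,\delta(|p|^2-|k|^2),\\
Q_\mu\phi(p)&=\int_{\RR^d}\big[\Sigma_\mu(p,k)\phi(k)-\Sigma_\mu(k,p)\phi(p)\big]\dd k .
\end{split}
\end{equation}
The linear Boltzmann equation is
\begin{equation}\label{LB}
(\partial_t+p\cdot\nabla_x)f=Q_{\lambda(x)}f,\qquad f(0)=a .
\end{equation}
It defines a contraction semigroup on $L^2(\RR^{2d})$; see Section \ref{sec:scat}.

\begin{thm}\label{main}
Let $a\in L^2(\RR^{2d})$, let $\rho_t$ solve \eqref{damped} with $\rho_0=\Op_r(a)$, and let $f$ solve \eqref{LB}. Then for every $t_0>0$,
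\begin{equation}\label{mainlimit}
\sup_{0\leq t\leq t_0}\big\|\rho_{r^{1-d}t}-\Op_r(f(t))\big\|_\HS\to0
\qquad\text{as }\alpha\to0,\ \alpha/r\to\infty .
\end{equation}
In particular $\Tr(\rho_{r^{1-d}t}\Op_r(b))\to\int f(t)\,b\,\dd x\,\dd p$ for every $b\in L^2(\RR^{2d})$.
\end{thm}

\begin{thm}\label{sharp}
Let $\cP$ be a lattice of covolume one, let $W\neq0$, and let $\lambda$ be a nonzero constant. For every $C_0>0$ there are a nonnegative $a\in\cS(\RR^{2d})$ and $t,c>0$ such that, with $\rho_t$ and $f$ as above,
\begin{equation}
\Re\Tr\big(\rho_{r^{1-d}t}\Op_r(a)\big)\geq\int_{\RR^{2d}}f(t,x,p)\,a(x,p)\,\dd x\,\dd p+c
\end{equation}
for all sufficiently small $r$ and all $0\leq\alpha\leq C_0r$.
\end{thm}

Thus in a crystal the Boltzmann equation holds for all data along a sequence $(r,\alpha)\to0$ if and only if $\alpha/r\to\infty$. Theorem \ref{main} covers the regime of \cite{Gr}, since it implies that $\lim_{\alpha\to0}\limsup_{r\to0}$ of the error is zero. The case $\alpha=0$ of Theorem \ref{sharp} proves unconditionally the failure of the Boltzmann equation predicted in \cite{GM1,GM2}, although it does not identify the true limit. As in \cite{Gr} we assume uniform discreteness, so Poisson configurations are not covered.

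Section \ref{sec:rescale} sets up the problem in microscopic units and lists the scattering theory we use. Section \ref{sec:isolate} carries out step (i). In Section \ref{sec:collision} we carry out step (ii) and identify the collision operator. Section \ref{sec:limit} contains step (iii) and the proof of Theorem \ref{main}. Theorem \ref{sharp} is proved in Section \ref{sec:crystal}.

\section{Rescaling the Problem}\label{sec:rescale}

\subsection{Microscopic Units}
Put
\[
\varepsilon=r^d,\qquad\gamma=\alpha^d,\qquad\kappa=\gamma/\varepsilon,\qquad R=b_\cP/r .
\]
Except in Section \ref{sec:crystal}, $\alpha$ is small and $\kappa\geq1$. Constants implied by $\lesssim$ and $O(\cdot)$ never depend on $r$ or $\alpha$. They are uniform for $\mu$ in a fixed compact interval containing the range of $\lambda$ in its interior.

We measure length and time in units of $r$. From now on $q$ runs over the $R$-separated set $\cP_r=r^{-1}\cP$. Let $P=(2\pi\ii)^{-1}\nabla$, $e_p(x)=\e(p\cdot x)$ and $E_p=\pi|p|^2$, and define
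\[
V_\mu=2\pi\mu W,\quad \sH_\mu=\pi|P|^2+V_\mu,\quad U_\mu(s)=\e^{-\ii s\sH_\mu},\quad G_\mu(z)=(\sH_\mu-z)^{-1}.
\]
For any family of operators $X_\mu$ we write $X_q=\tau_qX_{\lambda(\varepsilon q)}\tau_q^*$, where $\tau_q$ is translation by $q$. The subscript $0$ on these operators always means $\mu=0$. The full potential, Hamiltonian and propagator are
\[
V=\sum_qV_q,\qquad\sH=\sH_0+V,\qquad U(s)=\e^{-\ii s\sH}.
\]
All derivatives of $V$ are bounded uniformly in $r$.

We identify $w\in L^2(\RR^{2d})$ with the operator whose Weyl symbol is $w(\varepsilon x,p)$. Real functions correspond to self-adjoint operators, and the $L^2$ inner product becomes $\la w,w'\ra=\varepsilon^d\Tr(w^*w')$. Accordingly we write
\[
\|w\|_2=\varepsilon^{d/2}\|w\|_\HS,\qquad\|w\|_1=\varepsilon^d\Tr|w|,
\]
and $\|w\|$ is the operator norm. Let $\tilde w(\xi,p)$ be the Fourier transform of $w$ in $x$. We say that $w$ has frequencies in a set if $\tilde w$ vanishes for $\xi$ outside that set. We call $w$ \emph{band-limited} if it has frequencies in $|\xi|\leq1/\alpha$. The same terms apply to functions in $L^2(\RR^d_x)$.

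Write $\rho_{r^{1-d}t}=\Op_r(f^r(t))$. Then \eqref{damped} becomes
\begin{equation}\label{rescaled}
\partial_tf^r=-\cA f^r-\kappa(1-\Gamma_\alpha)f^r,\qquad\cA=\varepsilon^{-1}\ii[\sH,\,\cdot\,],
\end{equation}
where $\Gamma_\alpha$ is the Fourier multiplier $\Gamma(\alpha\xi)$. Since $\cA$ is skew-adjoint,
\begin{equation}\label{energy}
\|f^r(t)\|_2^2+2\kappa\int_0^t\la f^r,(1-\Gamma_\alpha)f^r\ra\,\dd t'=\|a\|_2^2 .
\end{equation}

Let $\EE$ denote integration in $s>0$ against $\gamma\e^{-\gamma s}\dd s$, and set
\[
K_\pm w=\kappa(\kappa\pm\cA)^{-1}w=\EE\,U(\pm s)wU(\pm s)^* .
\]
These maps are contractions for $\|\cdot\|_2$ and for $\|\cdot\|$. They satisfy $K_\pm^*=K_\mp$ and $\kappa(K_\pm-1)=\mp K_\pm\cA$. By the spectral theorem for $\cA$,
\begin{equation}\label{dirichlet}
\cE(w):=\frac\kappa2\,\EE\|[U(\pm s),w]\|_2^2=\kappa\|(K_\pm-1)w\|_2^2=-\kappa\Re\la(K_\pm-1)w,w\ra ,
\end{equation}
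independently of the sign. We put $\|w\|_*=\|w\|_2+\cE(w)^{1/2}$.

The measure $\fm=\varepsilon^{d-1}\sum_q\delta_{\varepsilon q}$ converges vaguely to Lebesgue measure by \eqref{density}. We shall often use the following Plancherel--P\'olya inequality.

\begin{lem}\label{sampling}
Let $1\leq N\leq2r^{1-d}$ and $\square_j=N^{-1}(j+[-1,1]^d)$ for $j\in\ZZ^d$. If a Hilbert space valued function $F$ has frequencies in $|\xi|\leq N$, then
\[
\int\|F\|^2\dd\fm\lesssim N^{-d}\sum_j\sup_{\square_j}\|F\|^2\lesssim\int\|F\|^2\dd x .
\]
The values $N=1/\alpha$ and $N=\kappa^{1/2}$ are allowed.
\end{lem}
\begin{proof}
The atoms of $\fm$ are $b_\cP r^{d-1}$-separated, so $\fm(\square_j)\lesssim N^{-d}$. For the second inequality, apply Sobolev's inequality on each cube and use $\|\nabla^iF\|_{L^2}\lesssim N^i\|F\|_{L^2}$. Finally $1/\alpha\leq1/r$ and $\kappa^{1/2}\leq r^{-d/2}$, and both are at most $r^{1-d}$ because $d\geq2$.
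\end{proof}

Fix $m=2d+4$ and $v(x)=\la x\ra^{-m}$. Write $v_q=v(\cdot-q)$ and $V_\mu=vJ_\mu v$, so that $J_\mu$ is a Schwartz function. Since $\sum_qv_q^2\lesssim1$, any operators $X^{(q)}$ satisfy
\begin{equation}\label{orth}
\Big\|\sum_qv_qX^{(q)}v_q\Big\|\lesssim\sup_q\|X^{(q)}\|,\qquad
\Big\|\sum_qv_qX^{(q)}v_q\Big\|_\HS^2\lesssim\sum_q\|X^{(q)}\|_\HS^2 .
\end{equation}

\subsection{Facts from Scattering Theory}\label{sec:scat}
We use the following standard results. None of them requires small coupling.

\smallskip
(S1) \cite{Hun}. Let $\|\psi\|_{(n)}=\sum_{|i|+|j|\leq n}\|x^i\partial^j\psi\|$. If a real potential is bounded together with all its derivatives, its propagator at time $s$ has norm $O(\la s\ra^n)$ for $\|\cdot\|_{(n)}$. The constant depends only on $n$ and on bounds for the derivatives. By Fourier inversion, $h(\sH_\mu)$ is bounded for $\|\cdot\|_{(n)}$ when $h\in C_c^\infty(\RR)$, with norm $O(\|h\|_{C^{n+2}})$ for fixed support.

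\smallskip
(S2) \cite{Ag,Kato,JMP}. For $\sigma>1/2$ the operator $\la x\ra^{-\sigma}G_0(z)\la x\ra^{-\sigma}$ is compact and extends norm continuously to each of the sets $\{\Re z>0,\ \pm\Im z\geq0\}$. Its norm is $O(|z|^{-1/2})$ for $\Re z\geq1$, and its boundary values are $C^n$ if $\sigma>n+1/2$. Put $g(z)=vG_0(z)v$. On these sets $1+J_\mu g(z)$ is invertible, and
\[
vG_\mu(z)v=g(z)(1+J_\mu g(z))^{-1}.
\]
Hence $vG_\mu(E\pm\ii0)v$ is $C^{d+2}$ in $(\mu,E)\in\RR\times(0,\infty)$.

\smallskip
(S3) \cite{Ag}. The wave operators $\Omega_\pm=\lim_{s\to\pm\infty}U_\mu(-s)U_0(s)$ exist and are complete. For $\psi\in vL^2$,
\[
\widehat{\Omega_\pm^*\psi}(p)=\la\varphi_p^\pm,\psi\ra,\qquad
\varphi_p^\pm=e_p-G_\mu(E_p\mp\ii0)V_\mu e_p=e_p-G_0(E_p\mp\ii0)V_\mu\varphi_p^\pm .
\]
For $|k|=|p|$ the definition of $T_\mu$ gives
\begin{equation}\label{onshell}
\widehat{V_\mu\varphi_p^-}(k)=2\pi T_\mu(k,p),\qquad\widehat{V_\mu\varphi_p^+}(k)=2\pi\overline{T_\mu(p,k)} .
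\end{equation}
Unitarity of the scattering matrix gives $\int\Sigma_\mu(p,k)\dd k=\int\Sigma_\mu(k,p)\dd k$.

\smallskip
(S4) Let $z=E+\ii\eta$ with $E$ bounded below by a positive constant and $0<\eta\leq1$. The convolution kernel of $G_0(z)$ is given by a Hankel function. It is integrable over $|x|\leq1$, uniformly for bounded $E$, and for $|x|\geq1$
\[
|G_0(z;x)|\lesssim E^{(d-3)/4}|x|^{-(d-1)/2}\e^{-c\eta|x|/\sqrt E}.
\]
Comparing a sum over an $R$-separated set with an integral, we obtain for all $x$
\begin{equation}\label{greensum}
\sum_{q:\,|x-q|\geq R/4}|G_0(z;x-q)|^2\lesssim E^{(d-2)/2}\,\varepsilon/\eta .
\end{equation}

\smallskip
By (S2), $T_\mu(p,k)$ is continuous in $(\mu,p,k)$ for $|p|=|k|>0$. So $Q_\mu$ is bounded on $L^2$ of each annulus $n^{-1}<|p|<n$, and it depends continuously on $\mu$. By (S3),
\begin{equation}\label{Qform}
-\Re\la\phi,Q_\mu\phi\ra=\frac12\iint\Sigma_\mu(k,p)\,|\phi(k)-\phi(p)|^2\dd k\,\dd p .
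\end{equation}
Over each annulus, $\cL=-p\cdot\nabla_x+Q_{\lambda(x)}$ is therefore a bounded dissipative perturbation of a skew-adjoint operator. The resulting semigroups are consistent and define the contraction semigroup $f(t)=\e^{t\cL}a$ on $L^2(\RR^{2d})$. A core for $\cL$ is the span $\cD$ of the products $\beta\otimes\phi=\beta(x)\phi(p)$ with $\widehat\beta\in C_c^\infty(\RR^d)$ and real $\phi\in C_c^\infty(\RR^d\setminus\{0\})$. Indeed, over each annulus these products span a core for $p\cdot\nabla_x$.

\section{Isolating a Single Scatterer}\label{sec:isolate}

Fix a real $\chi\in C_c^\infty((0,\infty))$. Let $Z$ be a negative integer power of $1+|x|^2+|P|^2$ such that $x^i\partial^jZ$ is Hilbert--Schmidt for $|i|+|j|\leq m$. Put
\[
\Psi_\mu=\chi(\sH_\mu)Z .
\]
By (S1), $\|x^i\partial^j\Psi_\mu\|_\HS\lesssim1$ for $|i|+|j|\leq m$. Duhamel's formula gives the same bound for $\partial_\mu\Psi_\mu$. One may think of $\Psi_q$ as a wave packet of positive energy located at $q$.

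\begin{prop}[Effect of the other scatterers]\label{isolate}
Let $\ell=(\varepsilon\gamma)^{-1/2}$. Uniformly in $x_0\in\RR^d$,
\[
\sum_{|q-x_0|_\infty\leq\ell}\EE\big\|(U(\pm s)-U_q(\pm s))\Psi_q\big\|_\HS^2\lesssim\kappa^{-1}\varepsilon\ell^d .
\]
\end{prop}

The sum has $O(\varepsilon\ell^d)$ terms, so the bound is $O(\kappa^{-1})$ per scatterer. This is the classical probability of a second collision within one damping time. The operator coupling different scatterers need not have small norm, so we cannot use a Neumann series. However, \eqref{greensum} shows that few of its singular values are large. The next lemma bounds their effect by a difference of norms, which integrates to zero over the energy by conservation of probability.

\begin{lem}\label{rank}
Let $\bk,\bd,\bo,\Phi$ be operators on a finite orthogonal sum of Hilbert spaces, and let $A,A_0$ be bounded operators from this sum to another Hilbert space. Suppose that
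\[
A(1+\bk)=A_0,\qquad A_0^*A_0=\bd+\bo,\qquad\|\bk\|_\HS^2+\|\bo\|_\HS^2\leq\theta .
\]
Suppose also that the diagonal blocks of $\bk$ vanish, that $\bd$ and $\Phi$ are block diagonal with operator norm $O(1)$, and that $\Phi$ is Hilbert--Schmidt. Then
\[
\|(A-A_0)\Phi\|_\HS^2\leq2\big(\|A\Phi\|_\HS^2-\|A_0\Phi\|_\HS^2\big)+O(\theta).
\]
\end{lem}

\begin{proof}
Split the singular value decomposition as $\bk=\bk'+\bk''$, where $\bk''$ contains the singular values greater than $1/2$. Then $\bk''$ has rank at most $4\theta$ and trace norm at most $2\theta$. The operator $\bn=(1+\bk')^{-1}-1$ satisfies $\|\bn\|\leq1$ and $\|\bn\|_\HS^2\leq4\theta$. Moreover
\[
\bn+\bk=\bk''+\bk'^2(1+\bk')^{-1}
\]
has trace norm at most $4\theta$. Since $\Tr(\Phi^*\bd\bk\Phi)=0$, we obtain
\begin{align*}
\|A_0\bn\|_\HS^2&=\Tr(\bn^*\bd\bn)+\Tr(\bn^*\bo\bn)=O(\theta),\\
\Tr(\Phi^*A_0^*A_0\bn\Phi)&=\Tr(\Phi^*\bd(\bn+\bk)\Phi)+\Tr(\Phi^*\bo\bn\Phi)=O(\theta).
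\end{align*}
Thus $A_1=A_0(1+\bn)$ satisfies $\|A_1\Phi\|_\HS^2=\|A_0\Phi\|_\HS^2+O(\theta)$.

Let $\Pi$ be the orthogonal projection onto the range of $A\bk''$. From $A(1+\bk')=A_0-A\bk''$ we get $\Pi^\perp A=\Pi^\perp A_1$. The quantity $\|\Pi A_0\|_\HS^2$ is at most the sum of the $\lfloor4\theta\rfloor$ largest min-max values of $\bd+\bo$. Hence
\[
\|\Pi A_0\|_\HS^2\leq4\theta\|\bd\|+(4\theta)^{1/2}\|\bo\|_\HS=O(\theta),
\]
and also $\|\Pi A_1\|_\HS^2=O(\theta)$. It follows that
\[
\|\Pi A\Phi\|_\HS^2=\|A\Phi\|_\HS^2-\|\Pi^\perp A_1\Phi\|_\HS^2=\|A\Phi\|_\HS^2-\|A_0\Phi\|_\HS^2+O(\theta).
\]
To conclude, use
\[
\|(A-A_0)\Phi\|_\HS^2\leq\|A_0\bn\Phi\|_\HS^2+2\|\Pi A\Phi\|_\HS^2+2\|\Pi A_0\Phi\|_\HS^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{isolate}]
The operators $\sH$, $\sH_q$ and $\Psi_q$ commute with complex conjugation, so it suffices to treat the sign $+$. Note that $R\lesssim\ell\leq\varepsilon^{-1}$ and $R^{-d}\lesssim\varepsilon$.

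\emph{Reduction to finitely many disjoint scatterers.} Let $\cF$ be the set of $q$ with $|q-x_0|_\infty\leq3\ell+R$, so that $\#\cF\lesssim\varepsilon\ell^d$. Let $\one_q$ be the indicator function of $|x-q|\leq R/4$, and put
\[
\sH'=\sH_0+\sum_{q\in\cF}\one_qV_q,\qquad\sH_q'=\sH_0+\one_qV_q,\qquad\Psi_q'=\one_q\Psi_q .
\]
The corresponding propagators and resolvents also carry primes.

Choose a smooth cutoff $\vartheta$ equal to one on $|x-x_0|_\infty\leq2\ell$, supported in $|x-x_0|_\infty\leq3\ell$, with derivatives $O(\ell^{-1})$. Then
\[
\sH'\vartheta-\vartheta\sH=[\sH_0,\vartheta]+O(\varepsilon)
\]
has norm $O(\ell^{-1})$ from $H^1$ to $L^2$. By conservation of energy, $U(s)$ is uniformly bounded on $H^1$. Duhamel's formula gives $\|(\vartheta U(s)-U'(s)\vartheta)\Psi_q\|_\HS\lesssim s/\ell$. For $|q-x_0|_\infty\leq\ell$, (S1) gives $\|(1-\vartheta)U(s)\Psi_q\|_\HS\lesssim\la s\ra/\ell$. Also $\|U_q(s)-U_q'(s)\|\lesssim\varepsilon s$ and $\|\Psi_q-\Psi_q'\|_\HS\lesssim\varepsilon$. For these $q$ we conclude that
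\[
(U(s)-U_q(s))\Psi_q=(U'(s)-U_q'(s))\Psi_q'+O(\la s\ra/\ell)
\]
in Hilbert--Schmidt norm. Since $\EE\la s\ra^2/\ell^2\lesssim\kappa^{-1}$, it remains to bound the primed terms, summed over $\cF$.

Put $\eta=\gamma/2$ and $z=E+\ii\eta$, and let
\[
X_q(E)=\eta^{1/2}G'(z)\Psi_q',\qquad X_q^\circ(E)=\eta^{1/2}G_q'(z)\Psi_q' .
\]
Plancherel's theorem gives
\begin{gather}
\EE\|(U'(s)-U_q'(s))\Psi_q'\|_\HS^2=\frac1\pi\int_\RR\|X_q-X_q^\circ\|_\HS^2\,\dd E,\label{planch}\\
\int_\RR\|X_q\|_\HS^2\,\dd E=\int_\RR\|X_q^\circ\|_\HS^2\,\dd E=\pi\|\Psi_q'\|_\HS^2 .\label{mass}
\end{gather}
Fix a compact interval $I\subset(0,\infty)$ whose interior contains $\supp\chi$.

\emph{Energies outside $I$.} Let $\zeta=G_q(z)\Psi_q$. Applying (S1) to $h(u)=\chi(u)/(u-z)$ gives $\|\la x-q\ra^d\zeta\|_\HS\lesssim\la E\ra^{-1}$. The potentials $\sH'-\sH_q$ and $\sH_q'-\sH_q$ are bounded and vanish on $|x-q|\leq R/4$. So both $(\sH'-z)\zeta$ and $(\sH_q'-z)\zeta$ equal $\Psi_q+O(\varepsilon\la E\ra^{-1})$, and
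\[
\|(G'(z)-G_q'(z))\Psi_q\|_\HS\lesssim\varepsilon\eta^{-1}\la E\ra^{-1}.
\]
The contribution of $\Psi_q-\Psi_q'$ is controlled as in \eqref{mass}. Therefore
\begin{equation}\label{outside}
\int_{\RR\setminus I}\|X_q-X_q^\circ\|_\HS^2\,\dd E\lesssim\varepsilon^2/\eta\lesssim\kappa^{-2}.
\end{equation}
By \eqref{mass} and the Cauchy--Schwarz inequality, this implies
\begin{equation}\label{massI}
\Big|\int_I\big(\|X_q\|_\HS^2-\|X_q^\circ\|_\HS^2\big)\dd E\Big|\lesssim\kappa^{-1}.
\end{equation}

\emph{Energies in $I$.} Define $\bv:L^2\to\bigoplus_{q\in\cF}L^2$ by $\bv\psi=(\one_qv_q\psi)_q$. Put $\bJ=\bigoplus J_q$ and $\Phi=\bigoplus v_q^{-1}\Psi_q$. Then $\sH'=\sH_0+\bv^*\bJ\bv$. Split $\bv G_0(z)\bv^*=\bg_{\rm d}+\bg_{\rm o}$ into its diagonal and off-diagonal blocks.

Up to translation, each block of $\bg_{\rm d}$ tends to $g(z)$ in norm as $R\to\infty$, uniformly in $z$. By (S2), $\bg_{\rm d}$ and $\bt=(1+\bJ\bg_{\rm d})^{-1}$ are therefore uniformly bounded. By \eqref{greensum},
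\[
\|\bg_{\rm o}\|_\HS^2\lesssim\kappa^{-1}\#\cF .
\]
Let $A=\eta^{1/2}G'(z)\bv^*$ and $A_0=\eta^{1/2}G_0(z)\bv^*\bt$. The resolvent identity gives
\[
A(1+\bJ\bg_{\rm o}\bt)=A_0,\qquad A_0^*A_0=\bt^*(\Im\bg_{\rm d})\bt+\bt^*(\Im\bg_{\rm o})\bt .
\]
It also shows that the $q$th columns of $A\Phi$ and $A_0\Phi$ are $X_q$ and $X_q^\circ$. Lemma \ref{rank} now yields
\[
\sum_{q\in\cF}\|X_q-X_q^\circ\|_\HS^2\leq2\sum_{q\in\cF}\big(\|X_q\|_\HS^2-\|X_q^\circ\|_\HS^2\big)+O(\kappa^{-1}\#\cF).
\]
Integrate over $I$, and apply \eqref{massI}, \eqref{outside} and \eqref{planch}.
\end{proof}

\section{Computing the Collision Term}\label{sec:collision}

Fix a real $\phi\in C_c^\infty(\RR^d\setminus\{0\})$, and choose $\chi$ so that $\chi(E_p)=1$ on $\supp\phi$. Constants may depend on $\phi$. Write $Q_\mu^+=Q_\mu$ and $Q_\mu^-=Q_\mu^*$. For band-limited $\beta$ and $w$, define
\begin{equation}
\begin{split}
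w^\pm(x,p)&=\EE\,w(x\pm\varepsilon sp,p),\\
\cC_\pm(\beta,w)&=\iint\overline{\beta(x)}\,(Q^\pm_{\lambda(x)}\phi)(p)\,w^\pm(x,p)\,\dd p\,\dd\fm(x).
\end{split}
\end{equation}
The map $w\mapsto w^\pm$ is the Fourier multiplier $(1\mp2\pi\ii\,p\cdot\xi/\kappa)^{-1}$. By Lemma \ref{sampling},
\begin{equation}\label{Cbound}
|\cC_\pm(\beta,w)|\lesssim\|\beta\|_2\|w\|_2 .
\end{equation}

\begin{prop}[Evolution over one damping time]\label{collision}
For all band-limited $\beta$ and $w$, the function $b=\beta\otimes\phi$ satisfies
\[
\kappa\la(K_\pm-1)b,w\ra=\mp\la p\cdot\nabla_xb,w\ra+\cC_\pm(\beta,w)
+O\big((\kappa^{-1/4}+\gamma^{1/2})\|\beta\|_{H^1}\|w\|_*\big).
\]
\end{prop}

We first modify $b$ near each scatterer, so that its commutator with $\sH$ is built from the operators $\Psi_q$. We then replace $U$ by $U_q$ in the $q$th term, and finally evaluate the resulting sum.

\subsection{The Modified Observable}
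Define
\[
D_\mu=\chi(\sH_\mu)\phi(P)\chi(\sH_\mu)-\phi(P),\qquad
S_\mu=\chi(\sH_\mu)\,\ii[V_\mu,\phi(P)]\,\chi(\sH_\mu).
\]
The operator $V_\mu\phi(P)$ has a Schwartz kernel. By Fourier inversion, Duhamel's formula and (S1), so does $X=(\chi(\sH_\mu)-\chi(\sH_0))\phi(P)$. Hence $D_\mu=X^*+X\chi(\sH_\mu)$ has a Schwartz kernel, uniformly in $\mu$. We also have
\[
S_\mu=\ii[V_\mu,\phi(P)]+\ii[\sH_\mu,D_\mu]=\Psi_\mu F_\mu\Psi_\mu^*,
\]
where $F_\mu=Z^{-1}\ii[V_\mu,\phi(P)]Z^{-1}$ is bounded.

Let $\beta$ be band-limited, or smooth and compactly supported, and put
\[
B(\beta)=\beta(\varepsilon x)\phi(P)+\sum_q\beta(\varepsilon q)D_q .
\]
Both $\sH B(\beta)$ and $B(\beta)\sH$ are Hilbert--Schmidt, and
\begin{equation}\label{AB}
\cA B(\beta)=\varepsilon^{-1}\sum_q\beta(\varepsilon q)S_q+\cR(\beta),
\end{equation}
where
\begin{multline*}
\cR(\beta)=\Big((\nabla\beta)(\varepsilon x)\cdot P-\frac{\ii\varepsilon}{4\pi}(\Delta\beta)(\varepsilon x)\Big)\phi(P)\\
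+\sum_q\frac{\beta(\varepsilon x)-\beta(\varepsilon q)}{\varepsilon}\,\ii[V_q,\phi(P)]
+\sum_q\frac{\beta(\varepsilon q)}{\varepsilon}\,\ii[V-V_q,D_q].
\end{multline*}

\begin{lem}\label{observable}
We have
\begin{equation}\label{supbounds}
\|B(\beta)\|\lesssim\|\beta\|_\infty,\qquad
\|\cR(\beta)\|\lesssim\|\beta\|_\infty+\|\nabla\beta\|_\infty+\varepsilon\|\Delta\beta\|_\infty .
\end{equation}
If $\beta$ is band-limited and $b=\beta\otimes\phi$, then
\begin{equation}\label{L2bounds}
\|B(\beta)-b\|_2\lesssim\varepsilon^{1/2}\|\beta\|_{H^1},\qquad
\|\cR(\beta)-p\cdot\nabla_xb\|_2\lesssim\kappa^{-1/2}\|\beta\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
Write each summand in $B(\beta)$ and $\cR(\beta)$ as $v_qX^{(q)}v_q$. In $B(\beta)$ we have $\|X^{(q)}\|_\HS\lesssim|\beta(\varepsilon q)|$. The same holds in the last sum of $\cR(\beta)$, because $|V-V_q|\lesssim\varepsilon\la x-q\ra^d$. In the other sum,
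\[
\|X^{(q)}\|_\HS^2\lesssim\varepsilon^{-2}\int|\beta(\varepsilon q+\varepsilon x)-\beta(\varepsilon q)|^2\la x\ra^{-d-3}\dd x .
\]
Now \eqref{orth} gives \eqref{supbounds}. Together with Lemma \ref{sampling}, it shows that all three sums are $O(\varepsilon^{1/2}\|\beta\|_{H^1})$ in $\|\cdot\|_2$.

The symbol of $\beta(\varepsilon x)\phi(P)$ has Fourier transform $\widehat\beta(\xi)\phi(p-\varepsilon\xi/2)$, so it differs from $b$ by $O(\varepsilon\|\nabla\beta\|_2)$. Likewise the first term of $\cR(\beta)$ differs from $p\cdot\nabla_xb$ by $O(\varepsilon\|\nabla^2\beta\|_2)$, which is $O(\varepsilon\alpha^{-1}\|\nabla\beta\|_2)$. Since $\varepsilon\leq\varepsilon/\alpha\leq\kappa^{-1}$, this proves \eqref{L2bounds}.
\end{proof}

The sum in \eqref{AB} leads to the following two forms, for real $\beta$:
\begin{align*}
\cN(\beta,w)&=\varepsilon^{d-1}\sum_q\beta(\varepsilon q)\,\EE\Tr\big(U(\pm s)S_qU(\pm s)^*w\big),\\
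\cN_0(\beta,w)&=\varepsilon^{d-1}\sum_q\beta(\varepsilon q)\,\EE\Tr\big(U_q(\pm s)S_qU_q(\pm s)^*w\big).
\end{align*}
Applying $K_\pm$ to \eqref{AB}, we find that for every $w\in L^2(\RR^{2d})$
\begin{equation}\label{identity}
\cN(\beta,w)=\mp\kappa\la B(\beta),(K_\mp-1)w\ra-\la K_\pm\cR(\beta),w\ra .
\end{equation}

\subsection{Single Scattering Terms}
Let $Y_\mu(s)=U_0(-s)U_\mu(s)\Psi_\mu$ and $Y_\mu(\pm\infty)=\Omega_\pm^*\Psi_\mu$.

\begin{lem}\label{outgoing}
For $s\geq0$ we have $\|Y_\mu(\pm s)-Y_\mu(\pm\infty)\|_\HS\lesssim\la s\ra^{-1}$. For band-limited $w$, uniformly in $s\in\RR$ and $s'\in[-\infty,\infty]$,
\begin{equation}\label{bessel}
\varepsilon^{d-1}\sum_q\|wU_0(s)Y_q(s')\|_\HS^2\lesssim\|w\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
Stone's formula reads
\[
vU_\mu(s)\chi(\sH_\mu)v=\frac1\pi\int\e^{-\ii sE}\chi(E)\Im\big(vG_\mu(E+\ii0)v\big)\dd E .
\]
By (S2) we may integrate by parts twice. So $vU_\mu(s)\Psi_\mu$ and its $\mu$-derivative are $O(\la s\ra^{-2})$ in Hilbert--Schmidt norm. The first claim follows from
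\begin{equation}\label{cook}
Y_\mu(s)=\Psi_\mu-\ii\int_0^sU_0(-u)\,vJ_\mu\,vU_\mu(u)\Psi_\mu\,\dd u .
\end{equation}

For a Hilbert--Schmidt operator $Y$, the vector $Y^*e_p$ is defined for almost every $p$. Let $[Y]$ be the essential supremum of $\|Y^*e_p\|$. Then $[U_0(s)Y]=[Y]$ and $[vY]\lesssim\|Y\|$. By \eqref{cook}, the operators $X_\mu=U_0(s)Y_\mu(s')$ satisfy $[X_\mu]+[\partial_\mu X_\mu]\lesssim1$.

The function $\Xi_\mu(x)=\tau_{x/\varepsilon}^*w\tau_{x/\varepsilon}X_\mu$ is band-limited, with Hilbert--Schmidt values. Since $\int\tau_yX_\mu X_\mu^*\tau_y^*\dd y$ is the Fourier multiplier $\|X_\mu^*e_p\|^2$,
\[
\int\|\Xi_\mu(x)\|_\HS^2\,\dd x\leq[X_\mu]^2\|w\|_2^2 .
\]
The analogous bound holds for $\partial_\mu\Xi_\mu$. The left side of \eqref{bessel} is at most
\[
\int\sup_\mu\|\Xi_\mu\|_\HS^2\,\dd\fm\lesssim\iint\big(\|\Xi_\mu\|_\HS^2+\|\partial_\mu\Xi_\mu\|_\HS^2\big)\dd\fm\,\dd\mu ,
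\]
and Lemma \ref{sampling} completes the proof.
\end{proof}

\begin{lem}\label{single}
For real band-limited $\beta$ and $w$,
\[
\cN_0(\beta,w)=\mp\cC_\pm(\beta,w)+O\big((\gamma^{1/2}+\kappa^{-1})\|\beta\|_2\|w\|_2\big).
\]
\end{lem}

\begin{proof}
The $q$th trace in $\cN_0$ is $\Tr(F_qu_q^*wu_q)$, where $u_q=U_0(\pm s)Y_q(\pm s)$. Replace $Y_q(\pm s)$ by $Y_q(\pm\infty)$ in one factor at a time, letting $w$ act on the other factor. By Lemmas \ref{sampling} and \ref{outgoing}, the total error is $O(\EE\la s\ra^{-1}\|\beta\|_2\|w\|_2)$, and $\EE\la s\ra^{-1}\lesssim\gamma^{1/2}$. What remains is
\begin{equation}\label{remains}
\varepsilon^{d-1}\sum_q\beta(\varepsilon q)\Tr(S_q^\pm w^\pm),\qquad S_\mu^\pm=\Omega_\pm^*S_\mu\Omega_\pm .
\end{equation}

By (S3), $S_\mu^\pm$ has momentum kernel
\[
\widehat S_\mu^\pm(p,p')=\chi(E_p)\chi(E_{p'})\,\la\varphi_p^\pm,\ii[V_\mu,\phi(P)]\varphi_{p'}^\pm\ra .
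\]
It has compact support, and it is bounded in $C^{d+2}$ by (S2). The ordinary Weyl symbol $\sigma_\mu(y,p)$ of $S_\mu^\pm$ is therefore $O(\la y\ra^{-d-2})$, has bounded support in $p$, and satisfies $\int\sigma_\mu(y,p)\dd y=\widehat S_\mu^\pm(p,p)$. The sum \eqref{remains} equals
\[
\iiint\beta(x)\,\sigma_{\lambda(x)}(y,p)\,w^\pm(x+\varepsilon y,p)\,\dd y\,\dd p\,\dd\fm(x).
\]
We have $\|w^\pm(\cdot+\varepsilon y,\cdot)-w^\pm\|_2\lesssim|y|\varepsilon\alpha^{-1}\|w\|_2$. By Lemma \ref{sampling}, dropping $\varepsilon y$ costs $O(\kappa^{-1}\|\beta\|_2\|w\|_2)$.

It remains to compute the diagonal of the kernel. Let $\varphi=\varphi_p^\pm$. The number $\la V_\mu\varphi,\varphi\ra$ is real, and $\phi(P)-\phi(p)$ annihilates $e_p$. Hence (S3) gives
\begin{align*}
\la\varphi,\ii[V_\mu,\phi(P)]\varphi\ra
&=-2\Im\la V_\mu\varphi,(\phi(P)-\phi(p))\varphi\ra\\
&=2\Im\int\frac{(\phi(k)-\phi(p))\,|\widehat{V_\mu\varphi}(k)|^2}{E_k-E_p\pm\ii0}\,\dd k\\
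&=\mp2\pi\int(\phi(k)-\phi(p))\,|\widehat{V_\mu\varphi}(k)|^2\,\delta(E_k-E_p)\,\dd k .
\end{align*}
By \eqref{onshell} and unitarity this equals $\mp Q_\mu^\pm\phi(p)$. It vanishes unless $\chi(E_p)=1$. Thus $\widehat S_\mu^\pm(p,p)=\mp Q_\mu^\pm\phi(p)$.
\end{proof}

\subsection{Multiple Scattering Terms}
With a uniform bound on $\|w\|$, the comparison of $\cN$ with $\cN_0$ would follow quickly from Proposition \ref{isolate}. We have no such bound, so we truncate $w$. The large part of $w$ has small rank and almost commutes with $U(s)$, and we estimate it by \eqref{identity}.

\begin{lem}\label{multiple}
For real band-limited $\beta$ and $w$,
\[
|\cN(\beta,w)-\cN_0(\beta,w)|\lesssim\kappa^{-1/4}\|\beta\|_{H^1}\|w\|_* .
\]
\end{lem}

\begin{proof}
Split $\beta$ into a piece with frequencies in $|\xi|\leq N=\kappa^{1/2}$, and pieces with frequencies in $N/2<|\xi|\leq N$, where $N=2^i\kappa^{1/2}\leq2/\alpha$ and $i\geq1$. Put $\nu=\kappa^{-1}$ for the first piece and $\nu=1$ for the others. It suffices to prove for each piece that
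\begin{equation}\label{piece}
|\cN(\beta,w)-\cN_0(\beta,w)|\lesssim(\nu N)^{1/2}\|\beta\|_2\|w\|_* .
\end{equation}
Indeed $(\nu N)^{1/2}=\kappa^{-1/4}$ for the first piece, while for the others $N^{1/2}\|\beta\|_2\lesssim N^{-1/2}\|\nabla\beta\|_2$. We normalise $\|\beta\|_2=\|w\|_*=1$.

Let $u_q=U_q(\pm s)\Psi_q$ and $u_q'=U(\pm s)\Psi_q-u_q$. The cubes of Lemma \ref{sampling} satisfy
\begin{equation}\label{cube}
\varepsilon^{d-1}\sum_{\varepsilon q\in\square_j}\EE\|u_q'\|_\HS^2\lesssim\nu N^{-d}.
\end{equation}
For the first piece this is Proposition \ref{isolate}, because $\varepsilon\ell=\kappa^{-1/2}$. For the others it follows from $\|u_q'\|_\HS\lesssim1$.

Use a smooth partition of unity at scale $1/N$ to write $\beta=\sum_j\beta_j$ with $\supp\beta_j\subset\square_j$. By Lemma \ref{sampling}, the numbers $c_j=\sum_{i\leq2}N^{-i}\|\nabla^i\beta_j\|_\infty$ satisfy $N^{-d}\sum_jc_j^2\lesssim1$. For fixed $r$ and $w$, both forms are continuous in $\beta\in L^2(\fm)$, by \eqref{orth} and \eqref{bessel}. We may therefore restrict to finitely many $j$, all with $c_j>0$. Let $\Theta=(N/\nu)^{1/2}$, and let $M_j$ be the power of two in $[\Theta c_j,2\Theta c_j)$. Put $h_M(u)=\max(-M,\min(u,M))$.

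\emph{The bounded part.} We have
\[
h_M(w)^2\leq w^2,\qquad\|h_M(w)\|\leq M,\qquad|w-h_M(w)|\leq w^2/M .
\]
These inequalities imply
\[
\big|\Tr F_q\big((u_q+u_q')^*h_M(w)(u_q+u_q')-u_q^*wu_q\big)\big|
\lesssim M^{-1}\|wu_q\|_\HS^2+M\|u_q'\|_\HS^2 .
\]
The cubes have bounded overlap, so \eqref{bessel} and \eqref{cube} give
\begin{equation}\label{boundedpart}
\sum_j\big|\cN(\beta_j,h_{M_j}(w))-\cN_0(\beta_j,w)\big|\lesssim\Theta^{-1}+\Theta\nu .
\end{equation}

\emph{The large part.} For $l\in\ZZ$ let $k_l=h_{2^{l+1}}-h_{2^l}$, $w_l=k_l(w)$ and $\beta^l=\sum_{j:M_j\leq2^l}\beta_j$. Then
\[
\sum_j\cN(\beta_j,w-h_{M_j}(w))=\sum_l\cN(\beta^l,w_l).
\]
We have $\|\nabla^i\beta^l\|_\infty\lesssim N^i2^l/\Theta$ for $i\leq2$, and $\varepsilon N\lesssim1$. By \eqref{identity} and \eqref{supbounds},
\begin{equation}\label{layer}
|\cN(\beta^l,w_l)|\lesssim\frac{2^l}{\Theta}\big(\kappa\|(K_\mp-1)w_l\|_1+N\|w_l\|_1\big).
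\end{equation}
Let $n_l$ be $\varepsilon^d$ times the number of eigenvalues of $|w|$ greater than $2^l$. Then $\sum_l4^ln_l\lesssim\|w\|_2^2\leq1$ and $\|w_l\|_1\leq2^ln_l$. The commutator $[U(s),w_l]$ has rank at most $2\varepsilon^{-d}n_l$, so
\[
\kappa\|(K_\mp-1)w_l\|_1\leq\kappa\,\EE\|[U(\mp s),w_l]\|_1\lesssim(\kappa n_l)^{1/2}\cE(w_l)^{1/2}.
\]

The functions $k_l$ are nondecreasing and sum to the identity. Hence
\[
\sum_l|k_l(u)-k_l(u')|^2\leq|u-u'|^2 .
\]
Writing the commutators in an eigenbasis of $w$, we deduce that $\sum_l\cE(w_l)\leq\cE(w)\leq1$. Summing \eqref{layer} with the Cauchy--Schwarz inequality gives
\[
\sum_l|\cN(\beta^l,w_l)|\lesssim(\kappa^{1/2}+N)/\Theta\lesssim N/\Theta .
\]
With \eqref{boundedpart} and the choice of $\Theta$, this proves \eqref{piece}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{collision}]
Taking real and imaginary parts preserves band-limitation and does not increase the norms. So we may assume that $\beta$ and $w$ are real. By \eqref{dirichlet}, $\|(K_\mp-1)w\|_2\leq\kappa^{-1/2}\|w\|_*$. Hence \eqref{L2bounds} gives
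\begin{align*}
\kappa\la B(\beta),(K_\mp-1)w\ra&=\kappa\la(K_\pm-1)b,w\ra+O(\gamma^{1/2}\|\beta\|_{H^1}\|w\|_*),\\
\la K_\pm\cR(\beta),w\ra&=\la p\cdot\nabla_xb,w\ra+O(\kappa^{-1/2}\|\beta\|_{H^1}\|w\|_*).
\end{align*}
Insert these in \eqref{identity}, and apply Lemmas \ref{single} and \ref{multiple}.
\end{proof}

\section{Recovering the Linear Boltzmann Equation}\label{sec:limit}

In this section, limits are taken along a sequence with $\alpha\to0$ and $\kappa\to\infty$. Fix $a\in L^2(\RR^{2d})$ and let
\begin{equation}\label{resolvent}
u=\big(1+\cA+\kappa(1-\Gamma_\alpha)\big)^{-1}a .
\end{equation}
Pairing this equation with $u$ gives
\begin{equation}\label{apriori}
\|u\|_2^2+\kappa\la u,(1-\Gamma_\alpha)u\ra\leq\|a\|_2^2 .
\end{equation}
The equation can also be written as $(\kappa+\cA)u=\kappa\Gamma_\alpha u+a-u$, that is,
\begin{equation}\label{Keq}
\kappa(K_+-1)\Gamma_\alpha u=\kappa(1-\Gamma_\alpha)u-K_+(a-u).
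\end{equation}
Since $0\leq\Gamma\leq1$, it follows that
\begin{equation}\label{admissible}
\|(1-\Gamma_\alpha)u\|_2\lesssim\kappa^{-1/2},\qquad\|\Gamma_\alpha u\|_*\lesssim1 .
\end{equation}

The function $\Gamma_\alpha u$ may oscillate at scale $\alpha$, where \eqref{density} gives no information. The next proposition shows that we can nevertheless replace $\fm$ by Lebesgue measure.

\begin{prop}[Averaging the scatterer density]\label{average}
Let $\beta\otimes\phi$ be one of the products spanning $\cD$. Let $w=\Gamma_\alpha u+w'$, where $w'$ is band-limited and converges in $L^2$. Then
\[
\cC_+(\beta,w)-\la Q_{\lambda(x)}(\beta\otimes\phi),w\ra\to0 .
\]
\end{prop}

\begin{proof}
Call a sequence $M\in L^2(\RR^d_\xi)$ \emph{tight} if $\lim_{N\to\infty}\limsup\int_{|\xi|>N}|M|^2\dd\xi=0$. We first show that, for each $\psi\in C_c^\infty(\RR^d\setminus\{0\})$,
\[
M_\psi(\xi)=\int\frac{p\cdot\xi}{|\xi|}\,\psi(p)\,\tilde w(\xi,p)\,\dd p
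\]
is tight. We may assume that $\psi$ is real and $w'=0$. By \eqref{apriori}, the set where $\kappa(1-\Gamma(\alpha\xi))>N$ contributes $O(1/N)$ to $\int|M_\psi|^2$.

Let $\Xi$ be the rest of $\{|\xi|>N\}$, and define $\widehat{\beta'}=|\xi|^{-1}M_\psi\one_\Xi$ and $b'=\beta'\otimes\psi$. Then $\beta'$ is band-limited, $\|\beta'\|_2\lesssim1/N$ and $\|\beta'\|_{H^1}\lesssim1$. By \eqref{Keq} and \eqref{apriori},
\[
\kappa|\la(K_--1)b',w\ra|\lesssim\kappa^{1/2}\|(1-\Gamma_\alpha)^{1/2}b'\|_2+\|b'\|_2\lesssim N^{-1/2}.
\]
Proposition \ref{collision} and \eqref{Cbound} now give
\[
2\pi\int_\Xi|M_\psi|^2\dd\xi=|\la p\cdot\nabla_xb',w\ra|\lesssim N^{-1/2}+o(1).
\]
So $M_\psi$ is tight.

Next fix $k\in L^2(\RR^d)$ and let $F(x)=\int k(p)w^+(x,p)\dd p$. The functions $k_\zeta(p)=k(p)(1-\ii p\cdot\zeta)^{-1}$ depend continuously on $\zeta\in\RR^d$ in $L^2$ and tend to zero as $|\zeta|\to\infty$. They therefore form a precompact set. For each unit vector $\omega$, the functions $(p\cdot\omega)\psi(p)$ are dense in $L^2$. Given $\delta>0$, compactness yields $\psi_1,\dots,\psi_n$ such that, for all $\zeta$ and $\omega$, some $(p\cdot\omega)\psi_i$ lies within $\delta$ of $k_\zeta$. Hence
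\[
|\widehat F(\xi)|\leq\delta\|\tilde w(\xi,\cdot)\|_2+\sum_{i=1}^n|M_{\psi_i}(\xi)|,
\]
and $\widehat F$ is tight.

For $h\in C_c(\RR^d)$ it follows that $\int hF\,(\dd\fm-\dd x)\to0$. Indeed, the frequencies $|\xi|>N$ make a small contribution by tightness and Lemma \ref{sampling}. The rest of $F$ is bounded in $C^1$ for fixed $N$, so the vague convergence of $\fm$ applies to it.

Finally, $x\mapsto\overline{\beta(x)}Q_{\lambda(x)}\phi\in L^2(\RR^d)$ is continuous and rapidly decreasing. It can be approximated in the norm $\sup_x\la x\ra^d\|\cdot\|_2$ by finite sums of products $h(x)k(p)$. By Lemma \ref{sampling} the resulting errors are uniformly small. Thus $\cC_+(\beta,w)-\la Q_{\lambda(x)}(\beta\otimes\phi),w^+\ra\to0$. We may replace $w^+$ by $w$, since the adjoint of $w\mapsto w^+$ tends strongly to the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Equations \eqref{rescaled} and \eqref{LB} define contraction semigroups, and $(1-\cL)\cD$ is dense. By the Trotter--Kato theorem, it suffices to show that $u\to b$ in \eqref{resolvent} when $a=(1-\cL)b$ and $b\in\cD$.

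For small $\alpha$ we have $\Gamma_\alpha b=b$. Apply Proposition \ref{collision} with $w=b$ to each product in $b$. By \eqref{dirichlet} and \eqref{Cbound} this gives $\cE(b)\lesssim1+\cE(b)^{1/2}$. Hence
\begin{equation}\label{Kb}
\cE(b)\lesssim1,\qquad\|(K_+-1)b\|_2\lesssim\kappa^{-1/2}.
\end{equation}
Put $y=u-K_+b$ and
\[
w=\Gamma_\alpha y=\Gamma_\alpha u-b-\Gamma_\alpha(K_+-1)b .
\]
From \eqref{admissible}, \eqref{Kb} and the bound $\cE(\cdot)\leq\kappa\|\cdot\|_2^2$, we get $\|w\|_*\lesssim1$ and $\|y-w\|_2\to0$. Propositions \ref{collision} and \ref{average} therefore give
\[
\kappa\la(K_+-1)b,w\ra=\la\cL b,y\ra+o(1).
\]
Since $(\kappa+\cA)K_+b=\kappa b$, the function $y$ satisfies
\begin{equation}\label{erroreq}
\big(1+\cA+\kappa(1-\Gamma_\alpha)\big)y=a-K_+b+\kappa\Gamma_\alpha(K_+-1)b .
\end{equation}
Pair this with $y$ and take real parts. The result is
\[
\|y\|_2^2\leq\Re\la a-b+\cL b,y\ra+o(1)=o(1).
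\]
With \eqref{Kb}, this shows that $u\to b$.
\end{proof}

\noindent Remark: A physical noise would have a positive definite $\Gamma$, and such a function cannot be constant near the origin unless it is constant everywhere. We used flatness of $\Gamma$ only in the identity $\Gamma_\alpha b=b$. Suppose instead that $1-\Gamma(y)=O(|y|^2)$ and $\alpha^{d+2}/r^d\to0$. Then $\kappa\|(1-\Gamma_\alpha)b\|_2\to0$, so the extra terms in $w$ and in \eqref{erroreq} are negligible, and Theorem \ref{main} still holds.

\section{Showing that the Threshold is Sharp}\label{sec:crystal}

We now prove Theorem \ref{sharp}. At a large momentum $L$, the Boltzmann equation has collision rate of order $1/L$. In a crystal, on the other hand, most plane waves of high energy are close to Bloch eigenfunctions. For a fixed lattice this is classical; see \cite{Kar}. We need a version that is uniform as $r\to0$. It yields an observable that is nearly conserved for times of order $L$ when $\kappa$ is bounded.

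Absorbing $\lambda$ into $W$, we take $\lambda=1$ and write $J=J_1$. Choose $n_0\neq0$ and $0<\varrho\leq\min(1,|n_0|/4)$ such that $\widehat W$ has no zero in $|n-n_0|\leq\varrho$. Let $p_0\perp n_0$ with $|p_0|=L$. Let $\phi$ be the translate to $p_0$ of a fixed smooth nonnegative function supported in $|p|\leq\varrho$, with $\|\phi\|_2=1$. Write $\PP$ for the probability measure $\phi(p)^2\dd p$. Throughout this section $L$ is large, $r$ is sufficiently small in terms of $L$, and implied constants are independent of both.

Let $\Lambda$ be the dual lattice of $\cP_r$. It has covolume $\varepsilon$, and its nonzero vectors have length $\gtrsim r$. In momentum representation $\sH$ acts on the fibres $\ell^2(p+\Lambda)$, whose standard basis we denote by $\delta_k$. Define
\[
\bv:\ell^2(p+\Lambda)\to L^2(\RR^d),\qquad\bv\delta_k=\varepsilon^{1/2}ve_k .
\]
The functions $\varepsilon^{1/2}e_k$ are orthonormal on a cell of $\cP_r$, so $\|\bv\|\lesssim1$. On each fibre $\sH=\sH_0+\bv^*J\bv$.

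\begin{prop}[Approximate Bloch waves]\label{bloch}
There is a set $\cG\subset\supp\phi$ with $\PP(\cG)\geq1-O(L^{-1/8}\log L)$ with the following property. For $p\in\cG$ there are $\psi_p\in\ell^2(p+\Lambda)$ and a real $\widetilde E(p)=O(L^2)$, measurable in $p$, such that
\[
\|\psi_p-\delta_p\|\lesssim L^{-3/4},\qquad\|(\sH-\widetilde E(p))\psi_p\|\lesssim\varepsilon L^{-3/2}.
\]
\end{prop}

We solve the eigenvalue equation with a reduced resolvent in which distant momenta are regularised. Put
\[
\eta=\varepsilon L^d,\qquad N=L^{1/(8d-8)},\qquad E(p)=E_p+\varepsilon\widehat V_1(0),\qquad\omega_n=E_{p+n}-E(p).
\]
Let $\sD$ be the diagonal operator whose entry at $p+n$ is $0$ for $n=0$, is $\omega_n^{-1}$ for $0<|n|\leq N$, and is $(\omega_n-\ii\eta)^{-1}$ for $|n|>N$. It is defined for almost every $p$.

\begin{lem}\label{good}
Outside a set of $\PP$-measure $O(L^{-1/8}\log L)$,
\[
\|\bv\sD\bv^*\|+\varepsilon^{1/2}\|\sD\bv^*\|\lesssim L^{-3/4}.
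\]
\end{lem}

\begin{proof}
Let $\sG(p,E)=\bv(\sH_0-E-\ii\eta)^{-1}\bv^*$, for $E=\pi L^2+O(L)$. This is $\Lambda$-periodic in $p$. By Poisson summation its kernel is
\[
v(x)v(x')\sum_q\e(p\cdot q)\,G_0(E+\ii\eta;x-x'-q).
\]
The term $q=0$ has norm $O(1/L)$ by (S2). In the other terms, split the kernel of $G_0$ at distance $R/4$. Since $v(x)v(x')\lesssim\la x-x'\ra^{-m}$, Schur's test bounds the sum of the near parts by $C_LR^{d-m}$, which tends to zero with $r$. For the far parts we use the Hilbert--Schmidt norm, Parseval's identity in $p$, and \eqref{greensum}. This gives
\begin{equation}\label{meansquare}
\varepsilon^{-1}\int_{\RR^d/\Lambda}\|\sG(p,E)\|^2\dd p\lesssim L^{-2}+L^{d-2}\varepsilon/\eta\lesssim L^{-2}.
\end{equation}

We transfer this bound to the energy $E(p)$. If $|E-E_p|\leq\eta$, the entries of the resolvents at $E(p)+\ii\eta$ and $E+\ii\eta$ differ by $O(\Im(E_k-E-\ii\eta)^{-1})$. Hence $\|\sG(p,E(p))\|\lesssim\|\sG(p,E)\|$. Let $h$ be defined by $\widehat{vh}=\phi$. Its norm is independent of $L$, so
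\[
\frac\varepsilon\eta\sum_{k\in p+\Lambda,\ |E_k-E|\leq\eta}\phi(k)^2\leq2\Im\la h,\sG(p,E)h\ra\lesssim\|\sG(p,E)\| .
\]
Average over $|E-E_p|\leq\eta$, and fold the $p$ integral onto $\RR^d/\Lambda$. We obtain
\[
\int\|\sG(p,E(p))\|\,\dd\PP\lesssim\int_{|E-\pi L^2|\lesssim L}\varepsilon^{-1}\int_{\RR^d/\Lambda}\|\sG(p,E)\|^2\dd p\,\dd E\lesssim L^{-1}.
\]
So $\|\sG(p,E(p))\|\leq L^{-3/4}$ outside a set of measure $O(L^{-1/4})$. For such $p$ we also have
\[
\|(\sH_0-E(p)-\ii\eta)^{-1}\bv^*\|^2=\eta^{-1}\|\Im\sG(p,E(p))\|\leq\varepsilon^{-1}L^{-2}.
\]

The operator $\sD$ differs from this resolvent by diagonal entries $c_n$ with $|n|\leq N$. They satisfy $|c_0|\leq1/\eta$ and $|c_n|\leq\min(|\omega_n|^{-1},\eta\omega_n^{-2})$ for $n\neq0$. Since $\|\bv\delta_k\|\lesssim\varepsilon^{1/2}$, it remains to show that $\varepsilon\sum|c_n|\lesssim L^{-3/4}$ for most $p$. The term $n=0$ is at most $L^{-d}$.

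Let $\cZ=\{n\in\RR^d:0<|n|\leq N,\ |2p_0\cdot n+|n|^2|\leq3|n|\}$. For the nonzero lattice points outside $\cZ$ with $|n|\leq N$ we have $|\omega_n|\geq|n|$. Their total contribution is at most $C_L\eta/r$, which tends to zero with $r$. For the rest, note that $\omega_n$ is affine in $p$, so its density under $\PP$ is $O(1/|n|)$. Hence
\[
\int\min\Big(1,L^{3/4}\varepsilon\sum_{n\in\Lambda\cap\cZ}|c_n|\Big)\dd\PP
\lesssim L^{3/4}\log L\cdot\varepsilon\sum_{n\in\Lambda\cap\cZ}\frac1{|n|}.
\]
The last Riemann sum tends to $\int_\cZ|n|^{-1}\dd n$. Each sphere about the origin meets $\cZ$ in a set of angular measure $O(1/L)$, so this integral is $O(N^{d-1}/L)=O(L^{-7/8})$. Markov's inequality completes the proof.
\end{proof}

We also need localisation in momentum. Let $\|y\|_{p,j}=\sum_{|i|\leq j}\|(P-p)^iy\|$. Suppose that $\sM$ is bounded and has a kernel of the form $v(x)F(x-x')v(x')$. Then
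\[
[\partial_i,\sM]=\frac{\partial_iv}{v}\,\sM+\sM\,\frac{\partial_iv}{v},
\]
and $\partial_iv/v$ is bounded with all its derivatives. Iterating gives
\begin{equation}\label{weighted}
\|\sM y\|_{p,j}\leq C_j\|\sM\|\,\|y\|_{p,j}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{bloch}]
Let $\cG$ be the set of $p\in\supp\phi$ provided by Lemma \ref{good}. Put
\[
\sM=\bv\sD\bv^*,\qquad y=(1+J\sM)^{-1}J\bv\delta_p,\qquad\vartheta=-\sD\bv^*y,\qquad\psi_p=\delta_p+\vartheta .
\]
Fix $j$, depending only on $d$, with $N^{2j}\geq L^{d+2}$. By \eqref{weighted}, the Neumann series for $y$ converges in $\|\cdot\|_{p,2j}$. Thus
\[
\|y\|_{p,2j}\lesssim\varepsilon^{1/2},\qquad\|y-J\bv\delta_p\|\lesssim\varepsilon^{1/2}L^{-3/4},\qquad\|\vartheta\|\lesssim L^{-3/4}.
\]
Let $\vartheta'$ be the part of $\vartheta$ with $|k-p|>N$. Multiplying the entries of $\bv^*y$ by $|k-p|^{2j}$ replaces $y$ by $v^{-1}|P-p|^{2j}vy$, which has norm $O(\varepsilon^{1/2})$. Hence $\|\vartheta'\|\lesssim N^{-2j}$ and $\eta\|\vartheta'\|\lesssim\varepsilon L^{-2}$.

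Since $J\bv\psi_p=y$, the definition of $\sD$ gives
\[
(\sH-E(p))\psi_p=\sigma\delta_p+\ii\eta\vartheta',\qquad\sigma=\la\bv\delta_p,y-J\bv\delta_p\ra=O(\varepsilon L^{-3/4}).
\]
Therefore
\[
\|(\sH-E(p)-\sigma)\psi_p\|\leq|\sigma|\,\|\vartheta\|+\eta\|\vartheta'\|\lesssim\varepsilon L^{-3/2}.
\]
As $\sH$ is self-adjoint, replacing $\sigma$ by $\Re\sigma$ does not increase the left side. Take $\widetilde E(p)=E(p)+\Re\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose a nonnegative Schwartz function $\beta$ with $\|\beta\|_2=1$ and frequencies in $|\xi|\leq L^{-4}$. Let $a=\beta\otimes\phi$.

\emph{The Boltzmann evolution.} For $|k|=|p|\in[L-1,L+1]$ we have $2\pi T_1(k,p)=\widehat{vy}(k)$, where $y=(1+Jg(E_p+\ii0))^{-1}Jve_p$. By (S2) and \eqref{weighted},
\[
T_1(k,p)=\widehat W(k-p)+O(L^{-1}\la k-p\ra^{-d}).
\]
The total collision rate at these momenta is thus $O(1/L)$. The functions supported at these momenta with frequencies in $|\xi|\leq L^{-4}$ form an invariant subspace for $\cL$. On it $\|\cL\|\leq C_1/L$.

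For $p\in\supp\phi$, the sphere $|k|=|p|$ passes within $O(1/L)$ of $p+n_0$. On $|k-p-n_0|\leq\varrho$ we have $\phi(k)=0$ and $|T_1(k,p)|\gtrsim1$. By \eqref{Qform}, $\la a,\cL a\ra\leq-c_1/L$ with $c_1>0$. Taylor's formula now gives constants $\tau\in(0,1]$ and $c>0$, independent of $L$, such that
\begin{equation}\label{decay}
\la a,f(\tau L)\ra\leq1-c_1\tau+\tfrac12C_1^2\tau^2\leq1-2c .
\end{equation}

\emph{The quantum evolution.} For an operator $X$ acting on the fibres, put
\[
\|X\|_\per^2=\int_{\RR^d}\|X\delta_k\|^2\dd k .
\]
This is the integral over $\RR^d/\Lambda$ of the squared Hilbert--Schmidt norms on the fibres. If $\beta'$ has frequencies in $|\xi|\leq1$, then
\begin{equation}\label{product}
\|\beta'(\varepsilon x)X\|_2=\|\beta'\|_2\|X\|_\per ,
\end{equation}
because the $\Lambda$-translates of $\varepsilon\supp\widehat{\beta'}$ are disjoint.

Let $\phi_\cG=\phi\one_\cG$. Define $X\delta_k=\phi_\cG(k)\psi_k$ and $Y=(XX^*)^{1/2}$, and extend $\widetilde E$ by zero outside $\cG$. Proposition \ref{bloch} gives
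\[
\|X-\phi_\cG(P)\|_\per\lesssim L^{-3/4},\qquad
\|U(s)X\e^{\ii s\widetilde E(P)}-X\|_\per\lesssim|s|\,\varepsilon L^{-3/2}.
\]
On each fibre apply the Araki--Yamagami inequality $\||A|-|B|\|_\HS\leq\sqrt2\|A-B\|_\HS$ \cite{AY} to the adjoints. Letting $s\to0$ in the second bound, we get
\[
\|Y-\phi_\cG(P)\|_\per\lesssim L^{-3/4},\qquad\|[\sH,Y]\|_\per\lesssim\varepsilon L^{-3/2}.
\]
Moreover $\|\sH Y\|_\per=\|\sH X\|_\per\lesssim L^2$, so $\|\la P\ra Y\|_\per\lesssim L^2$.

Put $u=\beta(\varepsilon x)Y$ and $u_0=\beta(\varepsilon x)\phi_\cG(P)$. By \eqref{product}, the commutator $[\sH_0,\beta(\varepsilon x)]$ contributes $O(L^{-4}L^2)$ to $\|\cA u\|_2$. Hence
\[
\|\cA u\|_2\lesssim L^{-3/2},\qquad\|u-u_0\|_2\lesssim L^{-3/4},\qquad\|u-a\|_2^2\lesssim L^{-1/8}\log L .
\]
For $0\leq\alpha\leq C_0r$ and small $r$ we have $\Gamma_\alpha u_0=u_0$ and $\kappa\leq C_0^d$. By \eqref{rescaled},
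\[
\frac{\dd}{\dd t}\la u,f^r\ra=\la\cA u,f^r\ra-\kappa\la u-u_0,(1-\Gamma_\alpha)f^r\ra .
\]
For $t\leq L$, the energy identity \eqref{energy} therefore gives
\[
|\la u,f^r(t)-a\ra|\leq t\|\cA u\|_2+(\kappa t)^{1/2}\|u-u_0\|_2\lesssim L^{-1/2}+C_0^{d/2}L^{-1/4}.
\]
Replacing $u$ by $a$ changes the left side by at most $2\|u-a\|_2$. If $L$ is large enough in terms of $C_0$, it follows that $\Re\la a,f^r(\tau L)\ra\geq1-c$ for all small $r$. Comparison with \eqref{decay} proves the theorem, with $t=\tau L$.
\end{proof}

\end{document}
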